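\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}

\begin{document}
\title[The Lu--Yakimov double cosets]
{A short proof of the Lu--Yakimov classification of double cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Yakimov classified the double cosets in a product of two reductive
groups for two subgroups, each of which glues a pair of parabolic subgroups
along their Levi factors. We prove their theorem in its original generality,
with no induction on Levi subgroups and no B\'edard sequences. Existence and
uniqueness of the Weyl group parameter both follow from one length inequality
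for Bruhat cells and its case of equality. The proof also gives the stabilizers.
\end{abstract}
\maketitle

\section{The setup}

\subsection{Admissible pairs}\label{adm}
Let $G$ be a connected reductive group over an algebraically closed field,
with a Borel subgroup $B=HU$, where $H$ is a maximal torus and $U$ is the
unipotent radical. Write $\Ga\subset\De^+\subset\De$ for the simple roots, the
positive roots and all roots, $U^\al$ for the root subgroups, and $W$ for the
Weyl group. A subset $D\subset\Ga$ determines a root subsystem $\De_D$, a
subgroup $W_D\subset W$, and a standard parabolic subgroup $P_D=M_DU_D$, whose
Levi factor $M_D\supset H$ has derived group $M'_D$ and center $Z_D$. For two
such groups $G_1,G_2$ we add subscripts.

Let $a\colon A_1\to A_2$ be an isometry between subdiagrams $A_i\subset\Ga_i$.
The induced maps $\De_{A_1}\to\De_{A_2}$ and $W_{A_1}\to W_{A_2}$ are also
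written $a$. Following \cite{LY}, call an abstract subgroup
$K\subset M_{A_1}\times M_{A_2}$ a \emph{generalized $a$-graph} if, for each
$\al\in\De_{A_1}$, it meets $U_1^\al\times U_2^{a(\al)}$ in the graph of a group
isomorphism $U_1^\al\to U_2^{a(\al)}$. The pair $\mathcal A=(a,K)$ is then called
\emph{admissible}, and it determines the group
\[
R_{\mathcal A}=K(U_{A_1}\times U_{A_2})\subset P_{A_1}\times P_{A_2}.
\]

\subsection{An example}\label{example}
The group $K$ need not be closed. Take $G_1=G_2=SL_2(\mathbb C)$, let $K$ be the
graph of complex conjugation, and let $L$ be the diagonal. The $(K,L)$ double
cosets correspond to the classes $\{hg\bar h^{-1}\mid h\in SL_2(\mathbb C)\}$.
The class of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ misses
$B$, because its elements satisfy $g\bar g=-1$. So we cannot use Steinberg's
theorem that classes twisted by an algebraic automorphism meet a stable Borel
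subgroup.

\subsection{Main problem}
Given admissible pairs $\mathcal A=(a,K)$ and $\mathcal C=(c,L)$, with
$a\colon A_1\to A_2$ and $c\colon C_1\to C_2$, one wants to parametrize
$R_{\mathcal A}\backslash G_1\times G_2/R_{\mathcal C}$. The answer is the main
theorem of \cite{LY}, recalled below as Theorem~\ref{main}. Our aim is to derive
it directly from the Bruhat decomposition.

\subsection{Motivation and earlier work}
The proof of Lu and Yakimov, which develops \cite{Y,EL}, is an induction. It
constructs new admissible pairs for a product of Levi subgroups, compares the two
double coset spaces, and follows the parameters through the recursion.

The analogous problem for one group (Theorem~\ref{one} below) has been treated
several times when the gluing is algebraic. Lusztig \cite{Lu} constructed his
$G$-stable pieces from the inductively defined sequences of B\'edard \cite{Be}.
Springer \cite{Sp} gave another approach, which we know through the account in
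\cite{FH}. Pink, Wedhorn and Ziegler \cite{PWZ} allow isogenies and argue by
induction on Levi subgroups, and Lang \cite{La} extends their recursion to
abstract groups.

The work closest to ours is that of He \cite{He}; see also \cite{FH}. He extends
B\'edard's sequences to a product of two Coxeter groups, uses them to classify
double cosets there and to study their minimal length elements, and then recovers
the partition of $G_1\times G_2$ into stable pieces. We borrow two ideas from
that paper. One is the move that carries the parabolic part of a Weyl group
element from the right to the left. The other is the comparison of supports in the
proof of \cite[Proposition 2.4]{He}.

The simplification here is that the move is never iterated. In the one-group
form of the problem, each Bruhat cell is $BvyB$, with $y$ in a parabolic subgroup
$W_C$ and $v$ shortest in $vW_C$. We measure the cell by the length of $y$ alone.
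Lemma~\ref{key} bounds this length and describes the case of equality. Applied to
a minimizing point of an orbit, it gives existence of the parameter $v$. Applied
to a shortest double coset representative, it gives uniqueness. No auxiliary
admissible pairs or sequences occur, and no classification in the Weyl group is
needed first.

The remaining steps owe much to \cite{LY}. The endomorphism $\sigma$ below appears
in \cite[\S6]{LY} in the computation of stabilizers; we also use it to remove
unipotent factors. Parts 1)--3) of Lemma~\ref{graph} and the treatment of centers
in \S\ref{last} are versions of Lemmas 3.2, 3.4 and 5.1 there. All of these are
proved below, and only textbook facts are quoted.

\subsection{Organization of paper}
The theorems are stated in \S\ref{results}. After the preliminary
\S\ref{groups} and \S\ref{facts}, the classification is proved in
\S\ref{proof}. The stabilizers are computed in \S\ref{stabproof}.

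\subsection{Notation}
We write $e$ for identity elements, $\Ad_g$ for conjugation by $g$, and
$\eta_1,\eta_2$ for the projections of a product. For $w\in W$, $\ell(w)$ is its
length, $\dot w$ is a fixed representative, and $\supp(w)\subset\Ga$ is the set of
simple roots whose reflections occur in a (hence any) reduced word for $w$. The
sets of shortest representatives for $W/W_D$ and $W_D\backslash W$ are
\[
W^D=\{w\in W\mid w(D)\subset\De^+\},\qquad {}^D W=(W^D)^{-1}.
\]

\section{Statements of the main results}\label{results}

\subsection{Classification of double cosets}
Let $v_1\in W_1^{C_1}$ and $v_2\in{}^{A_2}W_2$. Let $A_1(v_1,v_2)$ be the largest
subset of $A_1$ on which $v_1c^{-1}v_2^{-1}a$ is defined and which it maps into
itself. Define $C_2(v_1,v_2)\subset C_2$ in the same way from
$v_2^{-1}av_1c^{-1}$. Abbreviate
\[
M_1=M_{A_1(v_1,v_2)},\qquad M_2=M_{C_2(v_1,v_2)},\qquad Z_2=Z_{C_2(v_1,v_2)},
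\]
and put
\begin{align*}
K(v_1,v_2)&=(M_1\times M_2)\cap\Ad_{(e,\dot v_2)}^{-1}K,\\
L(v_1,v_2)&=(M_1\times M_2)\cap\Ad_{(\dot v_1,e)}L,\\
J(v_1,v_2)&=\{(k,l)\mid (k,n)\in K(v_1,v_2),\ (l,n)\in L(v_1,v_2)
\text{ for some }n\},\\
Z(v_1,v_2)&=Z_2\big/\big(Z_2\cap\Ad_{\dot v_2}^{-1}\eta_2(K)\big)
\big(Z_2\cap\eta_2(L)\big).
\end{align*}
The group $J(v_1,v_2)$ acts on $M_1$ by $(k,l)\cdot m=kml^{-1}$. Choose a lift
$\dot s\in Z_2$ of each $s\in Z(v_1,v_2)$, and write
$[g_1,g_2]=R_{\mathcal A}(g_1,g_2)R_{\mathcal C}$.

\begin{theorem}[{Lu--Yakimov \cite[Theorem 2.2]{LY}}]\label{main}
For arbitrary admissible pairs $\mathcal A$ and $\mathcal C$, the double cosets
\[
[m_1\dot v_1,\dot v_2\dot s],\qquad v_1\in W_1^{C_1},\ v_2\in{}^{A_2}W_2,\
m_1\in M_{A_1(v_1,v_2)},\ s\in Z(v_1,v_2),
\]
cover $G_1\times G_2$. The parameters $(v_1,v_2,m_1,s)$ and
$(v_1',v_2',m_1',s')$ give the same double coset exactly when
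$(v_1',v_2',s')=(v_1,v_2,s)$ and $m_1'\in J(v_1,v_2)\cdot m_1$.
\end{theorem}

\subsection{The one-group form}\label{oneform}
Let $(d,F)$ be an admissible pair for $G\times G$, with $d\colon A\to C$. The
group $R=F(U_A\times U_C)$ acts on $G$ by
\[
(p,q)\cdot g=pgq^{-1}.
\]
For $v\in W^C$, let $I=I(v)$ be the largest subset of $A$ with $vd(I)\subset I$.
Then $vd(I)=I$, so $M_I\dot v=\dot vM_{d(I)}$. This set is preserved by
\[
F_v=F\cap(M_I\times M_{d(I)}).
\]

\begin{theorem}\label{one}
Each $R$-orbit in $G$ meets $M_{I(v)}\dot v$ for exactly one $v\in W^C$, and the
intersection is a single $F_v$-orbit.
\end{theorem}

We will obtain Theorem~\ref{main} from the case $G=G_1\times G_2$.

\subsection{Stabilizers}\label{stabstatement}
By Lemma~\ref{graph} below, the condition $(u,\psi(u))\in R$ defines a
homomorphism $\psi\colon U\to U\cap M_C$. For $g\in M_I\dot v$ put
\[
\sigma=\Ad_g\circ\,\psi|_{U_I},\qquad
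\Stab(g)=\{p\in G\mid(p,g^{-1}pg)\in R\}.
\]
The projection $\eta_1$ identifies the stabilizer of $g$ in $R$ with $\Stab(g)$.
Proposition~\ref{unip} shows that $\sigma$ is an endomorphism of $U_I$ with a
trivial power, so the products below are finite.

\begin{theorem}\label{stab}
The group $\Stab(g)$ is the semi-direct product of
\begin{align*}
\Stab(g)\cap M_I&=\{k\in M_I\mid(k,g^{-1}kg)\in F_v\}\quad\text{and}\\
\Stab(g)\cap U_I&=\{n\,\sigma(n)\,\sigma^2(n)\cdots\mid
n\in U_I\cap\Ad_{\dot v}U_C\}.
\end{align*}
\end{theorem}

Under the dictionary of \S\ref{last}, this is \cite[Theorem 2.5]{LY}.

\section{Properties of the group $R$}\label{groups}

We keep the notation of \S\ref{oneform} and use the following standard facts
\cite[\S\S7.5, 23, 26--30]{Hu}.
\begin{itemize}
\item[(G1)] The groups $U_D$ and $M_D'$ are generated by the $U^\al$ with
$\al\in\De^+\setminus\De_D$ and $\al\in\De_D$ respectively. One has $M_D=M'_DZ_D$
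and $Z_D\subset H$. An element of $M_D$ that normalizes every $U^\al$,
$\al\in\De_D$, lies in two opposite Borel subgroups of $M_D$, hence in $H$.
\item[(G2)] A subgroup generated by images of irreducible varieties, each image
containing $e$, is closed and connected. A closed connected normal subgroup of a
semi-simple group is a product of simple factors.
\item[(G3)] A closed subgroup of $\Ad_{\dot w}U$ that is normalized by $H$ is
generated by the root subgroups it contains.
\end{itemize}

\begin{lemma}\label{graph}
Let $D\subset A$. The following statements hold, as do those obtained by
exchanging the two factors of $G\times G$.

1) For each $k\in M'_D$ there is $l\in M'_{d(D)}$ with $(k,l)\in F$. In particular
$P_A=H\eta_1(R)$.

2) If $(k,l)\in F$ and $k\in M_D$, then $l\in M_{d(D)}$.

3) For each $u\in U$ there is a unique $\psi(u)\in U\cap M_C$ with
$(u,\psi(u))\in R$. The map $\psi$ is a homomorphism. For $\al\in\De^+$, it maps
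$U^\al$ onto $U^{d(\al)}$ if $\al\in\De_A$, and to $\{e\}$ otherwise.

4) If $(p,q)\in R$ and $p\in BxB$ with $x\in W_A$, then $q\in Bd(x)B$.
\end{lemma}

\begin{proof}
The hypotheses are symmetric in the two factors.

1) Write $k$ as a product of elements of root subgroups, and lift each of them
to $F$.

2) By 1), the group $X=\{x\mid(e,x)\in F\}$ is normalized by $M_C'$. The
commutator group $[X,M_C']\subset X$ is normal in $M_C'$, and it is closed and
connected by (G2). Since $X$ contains no root subgroup, $[X,M_C']$ is trivial.
Thus $X\subset Z_C$.

Suppose that $(k,l)\in F$ and $k\in H$. For $\al\in\De_A$, conjugating
$F\cap(U^\al\times U^{d(\al)})$ by $(k,l)$ shows that
$\Ad_lU^{d(\al)}\subset U^{d(\al)}X$. The unipotent elements of the right side
form $U^{d(\al)}$, so $l$ normalizes $U^{d(\al)}$. By (G1), $l\in H$. The general
case follows from this, from 1), and from $M_D=M'_DH$.

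3) A value $\psi(u)$ of the stated kind exists when $u$ is in a positive root
subgroup, hence for all $u\in U$. It is unique because $X\cap U=\{e\}$, and
uniqueness makes $\psi$ a homomorphism.

4) Take a reduced word $x=s_{\al_1}\cdots s_{\al_n}$. Choose a nontrivial element
of each group $F\cap(U^{-\al_i}\times U^{-d(\al_i)})$, and let $(p_0,q_0)$ be their
product, in order. Since $U^{-\al}\setminus\{e\}\subset Bs_\al B$ for simple
$\al$, we have $p_0\in BxB$ and $q_0\in Bd(x)B$. Write $p=up_0hu'$ with
$u,u'\in U$ and $h\in H$. Then $q=\psi(u)q_0b\,\psi(u')$ with $(h,b)\in R$, and
$b\in HU_C\subset B$ by 2).
\end{proof}

This proof does not use that the two factors are the same group, so the lemma
also applies to $K$ and $L$.

\section{Some facts on Weyl groups and Bruhat cells}\label{facts}

\subsection{The Bruhat decomposition}
We recall two standard facts \cite[Chapter IV]{Bo}.
\begin{itemize}
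\item[(B1)] Each $w\in W$ factors uniquely as $vy$ with $v\in W^C$ and
$y\in W_C$, and $\ell(w)=\ell(v)+\ell(y)$. Each double coset $W_DwW_{D'}$ has a
unique shortest element.
\item[(B2)] The cells $BwB$ partition $G$. For simple $\al$ one has
$Bs_\al BwB\subset Bs_\al wB\cup BwB$. If $\ell(ww')=\ell(w)+\ell(w')$, then
$BwBw'B=Bww'B$. Finally, $P_DwP_{D'}=BW_DwW_{D'}B$.
\end{itemize}

\subsection{A length inequality}

\begin{lemma}\label{key}
Let $x\in W$, $y\in W_C$ and $v,v'\in W^C$. If $BxBvB$ meets $Bv'yB$, then
$\ell(y)\le\ell(x)$. If moreover $\ell(y)=\ell(x)$, then
\[
v'=v\qquad\text{and}\qquad\supp(x)=v(\supp(y)).
\]
\end{lemma}

\begin{proof}
Let $u\in W^C$ and $\al\in\Ga$. The only positive root that $s_\al$ makes negative
is $\al$. Hence either $s_\al u\in W^C$, or $u^{-1}(\al)\in C$ and
$s_\al u=us_{u^{-1}(\al)}$. (This is Deodhar's lemma \cite{De}.) We say that the
letter $s_\al$ is \emph{absorbed} in the first case and \emph{passes} in the
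second.

Fix a reduced word $x=s_{\al_1}\cdots s_{\al_n}$. By (B2), $v'y$ is obtained by
multiplying $v$ on the left by a subword. Apply the letters of this subword one at
a time, from right to left. Each is absorbed into the current element of $W^C$ or
passes through it. By (B1), $y$ is the product of the simple reflections that come
out on the right, so $\ell(y)\le n$. If $\ell(y)=n$, then no letter was omitted or
absorbed. In that case $v'=v$, and
$s_{v^{-1}(\al_1)}\cdots s_{v^{-1}(\al_n)}$ is a reduced word for $y$.
\end{proof}

\subsection{Two properties of $I(v)$}
Fix $v\in W^C$ and let $I=I(v)$. The map $vd\colon\De_A\to\De$ is injective and
linear, takes positive roots to positive roots, and permutes $\De_I$.

\begin{lemma}\label{roots}
If $\al\in\De^+$ and $(vd)^n(\al)\in\De_A$ for all $n\ge0$, then $\al\in\De_I$.
\end{lemma}

\begin{proof}
The roots $(vd)^n(\al)$ form a finite set that $vd$ permutes. Write their sum as
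$\sum_{\be\in S}c_\be\be$, with $S\subset A$ and all $c_\be>0$. Then
$\sum c_\be\,vd(\be)=\sum c_\be\be$. Comparing heights shows that each of the
positive roots $vd(\be)$ is simple. Hence $vd(S)=S$, so $S\subset I$ and
$\al\in\De_S\subset\De_I$.
\end{proof}

\begin{lemma}\label{levi}
If $g,g'\in M_I\dot v$ and $g'\in U_IgU_{d(I)}$, then $g'=g$.
\end{lemma}

\begin{proof}
The group $V=\Ad_gU_{d(I)}=\Ad_{\dot v}U_{d(I)}$ contains no $U^\al$ with
$\al\in\De_I$. Hence $V\cap P_I\subset U_I$ by (G3), and
$g'g^{-1}\in M_I\cap U_IV=M_I\cap U_I(V\cap P_I)=\{e\}$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{one}}\label{proof}

For $v\in W^C$ and $I=I(v)$, set
\[
Y_v=P_I\dot vP_{d(I)}=U_I(M_I\dot v)U_{d(I)}=B\dot vP_{d(I)}.
\]
The three expressions agree because $M_I\dot v=\dot vM_{d(I)}$.

\subsection{Existence of $v$}

\begin{proposition}\label{exist}
Each $R$-orbit $O$ meets $Y_v$ for some $v\in W^C$.
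\end{proposition}

\begin{proof}
Among the cells $BvyB$ that meet $O$, where $v\in W^C$ and $y\in W_C$, choose one
with $n=\ell(y)$ least. Keep its $v$, and let $T$ be the set of all $y\in W_C$ of
length $n$ such that $BvyB$ meets $O$.

Let $y\in T$. Then $O$ contains a point $b\dot vq$ with $b\in B$ and $q\in ByB$.
Since $P_C=H\eta_2(R)$, we may move an element of $H$ from $q$ into $b$ and assume
that $(p,q)\in R$ for some $p$. By Lemma~\ref{graph}, part 4), $O$ contains
\[
(p,q)\cdot b\dot vq=pb\dot v\in Bd^{-1}(y)BvB.
\]
This point lies in a cell $Bv'y'B$ with $v'\in W^C$ and $y'\in W_C$. By the choice
of $n$, we have $\ell(y')\ge n=\ell(d^{-1}(y))$. So equality holds in
Lemma~\ref{key}, which gives $v'=v$, $y'\in T$, and
$d^{-1}(\supp(y))=v(\supp(y'))$.

Thus the set $S=\bigcup_{y\in T}d^{-1}(\supp(y))\subset A$ satisfies
$S\subset vd(S)$. The two sides have the same size, so $S=vd(S)$ and
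$S\subset I(v)$. For $y\in T$ we get $y\in W_{d(I(v))}$, and therefore
$BvyB\subset Y_v$.
\end{proof}

\subsection{Uniqueness of $v$}

\begin{proposition}\label{unique}
Let $v,v'\in W^C$. If $(p,q)\in R$ takes a point of $Y_v$ into $Y_{v'}$, then
$v'=v$ and $p\in P_{I(v)}$.
\end{proposition}

\begin{proof}
Put $I=I(v)$ and $I'=I(v')$. Choose $x\in W_A$, shortest in $W_{I'}xW_I$, with
$p\in P_{I'}xP_I$. Then $d(x)$ is shortest in
$\Omega=W_{d(I')}d(x)W_{d(I)}\subset W_C$, and $q\in B\Omega B$ by
Lemma~\ref{graph}, part 4).

By hypothesis $pY_v$ meets $Y_{v'}q$. We have
\[
pY_v\subset P_{I'}(\dot xB\dot v)P_{d(I)},\qquad
Y_{v'}q\subset Y_{v'}d(x)P_{d(I)}=\bigcup_{y\in\Omega}Bv'yB,
\]
where the equality follows from (B1) and (B2). The last set is stable under
$P_{I'}$ on the left and under $P_{d(I)}$ on the right. Hence $\dot xB\dot v$
meets $Bv'yB$ for some $y\in\Omega$.

Lemma~\ref{key} gives $\ell(y)\le\ell(x)=\ell(d(x))$, which forces $y=d(x)$. So
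equality holds, $v'=v$, and $\supp(x)=vd(\supp(x))$. Therefore $x\in W_I$. As
$I'=I$, we conclude that $p\in P_I$.
\end{proof}

\subsection{Removing the unipotent factors}

\begin{proposition}\label{unip}
Let $v\in W^C$, $I=I(v)$ and $g\in M_I\dot v$. Then
$\sigma=\Ad_g\circ\,\psi|_{U_I}$ is an endomorphism of $U_I$ with a trivial power,
and $U_IgU_{d(I)}\subset R\cdot g$.
\end{proposition}

\begin{proof}
For $\al\in\De^+\setminus\De_I$, let $X_\al\subset U_I$ be the union of the
$M_I$-conjugates of $U^\al$. Any element of $X_\al$ can be written as $\Ad_ku$ with
$k\in M_I'$ and $u\in U^\al$. Choose $l\in M'_{d(I)}$ with $(k,l)\in F$. By
Lemma~\ref{graph}, part 3), $\psi(U_I)$ lies in $U_{d(I)}\cap M_C$. This group is
normalized by $l$, so the uniqueness of $\psi$ gives
$\psi(\Ad_ku)=\Ad_l\psi(u)$. Thus $\sigma(\Ad_ku)=\Ad_{gl}\psi(u)$, where
$gl\in M_I\dot v$. It follows that
\[
\sigma(X_\al)\subset X_{vd(\al)}\ \text{ if }\al\in\De_A,\qquad
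\sigma(X_\al)=\{e\}\ \text{ otherwise}.
\]
The finitely many sets $X_\al$ generate $U_I$. Hence $\sigma(U_I)\subset U_I$, and
by Lemma~\ref{roots} some power of $\sigma$ is trivial.

For $u\in U_I$ we have
\[
(u,\psi(u))^{-1}\cdot ug=g\psi(u)=\sigma(u)g.
\]
Repeating this shows that $U_Ig\subset R\cdot g$. Finally, let $u'\in U_{d(I)}$.
Part 3) of Lemma~\ref{graph}, with the factors exchanged, gives $u''\in U_I$ with
$(u'',u')\in R$. This element takes $ugu'$ to $u''ug\in U_Ig$.
\end{proof}

\subsection{Proof of Theorem \ref{one}}\label{oneproof}
By Propositions \ref{exist} and \ref{unip}, each orbit meets some
$M_{I(v)}\dot v$. By Proposition~\ref{unique}, $v$ is unique.

Suppose that $(p,q)\in R$ takes $g\in M_I\dot v$ to $g'\in M_I\dot v$.
Proposition~\ref{unique} shows that $p=uk$ with $u\in U_I$ and $k\in M_I$. Then
$(k,\psi(u)^{-1}q)\in R$, so Lemma~\ref{graph}, part 2), gives
\begin{equation}\label{factor}
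(p,q)=(u,\psi(u)u')\,(k,l),\qquad u'\in U_C,\quad(k,l)\in F_v.
\end{equation}
Since $\psi(u)u'\in U_{d(I)}$, we get $g'\in U_I(kgl^{-1})U_{d(I)}$. By
Lemma~\ref{levi}, $g'=kgl^{-1}$. \qed

\subsection{Proof of Theorem \ref{main}}\label{last}
We apply Theorem~\ref{one} to $G=G_1\times G_2$, with
\begin{gather*}
A=A_1\sqcup C_2,\qquad C=C_1\sqcup A_2,\qquad d|_{A_1}=a,\qquad d|_{C_2}=c^{-1},\\
F=\{((k_1,l_2),(l_1,k_2))\mid(k_1,k_2)\in K,\ (l_1,l_2)\in L\}.
\end{gather*}
Then $F$ is a generalized $d$-graph, and the same reordering of coordinates
identifies $R_{\mathcal A}\times R_{\mathcal C}$ with $R$. The bijection
$(g_1,g_2)\mapsto(g_1,g_2^{-1})$ takes $(R_{\mathcal A},R_{\mathcal C})$ double
cosets to $R$-orbits.

The elements of $W^C$ are the pairs $v=(v_1,v_2^{-1})$ with $v_1\in W_1^{C_1}$ and
$v_2\in{}^{A_2}W_2$. We take $\dot v=(\dot v_1,\dot v_2^{-1})$. The map $vd$ is
$v_2^{-1}a$ on $A_1$ and $v_1c^{-1}$ on $C_2$, so
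\[
I(v)=A_1(v_1,v_2)\sqcup C_2(v_1,v_2),\qquad M_{I(v)}=M_1\times M_2.
\]
Write $\bar K=K(v_1,v_2)$ and $\bar L=L(v_1,v_2)$. An element of $F$ lies in $F_v$
exactly when $(k_1,\Ad_{\dot v_2}^{-1}k_2)\in\bar K$ and
$(\Ad_{\dot v_1}l_1,l_2)\in\bar L$. So Theorem~\ref{one} says the following. Each
double coset contains points $(m_1\dot v_1,\dot v_2m_2)$ with $m_i\in M_i$ for
exactly one pair $(v_1,v_2)$, and the pairs $(m_1,m_2)$ that occur form a single
$(\bar K,\bar L)$ double coset in $M_1\times M_2$.

It remains to classify these last double cosets, which we do by projecting to
$M_2$. By Lemma~\ref{graph}, part 1), both $\eta_2(\bar K)$ and $\eta_2(\bar L)$
contain $M_2'$. As $M_2=M_2'Z_2$, each of them is the product of $M_2'$ with its
intersection with $Z_2$. Therefore
\[
\eta_2(\bar K)\backslash M_2/\eta_2(\bar L)\;\cong\;
Z_2\big/\big(Z_2\cap\eta_2(\bar K)\big)\big(Z_2\cap\eta_2(\bar L)\big).
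\]
By part 2) of the same lemma, an element of $K$ or $L$ with second component in
$H_2$ has first component in $H_1$. So the right side is $Z(v_1,v_2)$.

Thus each $(\bar K,\bar L)$ double coset meets $M_1\times\{\dot s\}$ for exactly
one $s\in Z(v_1,v_2)$. Let $(k,n)\in\bar K$ and $(l,n')\in\bar L$. Since $\dot s$
is central in $M_2$, the point $(k,n)(m_1,\dot s)(l,n')^{-1}$ has second component
$\dot s$ exactly when $n=n'$. Hence $(m_1,\dot s)$ and $(m_1',\dot s)$ are in the
same double coset exactly when $m_1'\in J(v_1,v_2)\cdot m_1$. \qed

\section{Proof of Theorem \ref{stab}}\label{stabproof}

Take $g'=g$ in \S\ref{oneproof}. Each $p\in\Stab(g)$ is then $uk$ with
$u\in U_I$, $k\in M_I$ and $(k,l)=(k,g^{-1}kg)\in F_v$. This gives the semi-direct
product and its first factor.

If $p=u\in U_I$, then $k=l=e$ in \eqref{factor}, so $g^{-1}ug\in\psi(u)U_C$.
Conversely, this condition implies $u\in\Stab(g)$. It says that
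$n=u\sigma(u)^{-1}$ lies in $\Ad_gU_C=\Ad_{\dot v}U_C$. Since a power of $\sigma$
is trivial, for each $n\in U_I$ the equation $u=n\sigma(u)$ has the unique solution
$u=n\,\sigma(n)\,\sigma^2(n)\cdots$ in $U_I$. This gives the second factor. \qed

\end{document}
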